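\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\Minf}{M(\infty)}
\newcommand{\gbar}{\overline{g}}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\rtil}{\widetilde{r}}
\newcommand{\Ktil}{\widetilde{K}}
\newcommand{\Gamtil}{\widetilde{\Gamma}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Lipschitz AH metrics]{A short proof of Lipschitz conformal compactness for asymptotically hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahuaud showed that a complete manifold with an essential subset and suitable curvature decay is Lipschitz conformally compact, and that its geodesic compactification carries a canonical $C^{1,1}$ structure. We give a short, self-contained proof. The metric is controlled by Gr\"onwall's inequality for one linear equation, and the boundary by an approximate form of Clairaut's relation.
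\end{abstract}
\maketitle

\section{Introduction}

Asymptotically hyperbolic (AH) metrics are usually defined by means of a compactification. A metric $g$ on the interior $M$ of a compact manifold with boundary $\Mbar$ is \textit{$C^{k,\alpha}$ conformally compact} if $\gbar=\rho^2g$ extends to a $C^{k,\alpha}$ metric on $\Mbar$ for some boundary defining function $\rho$. It is AH if moreover $|d\rho|_{\gbar}=1$ along the boundary. Here $\Mbar$ and $\rho$ are part of the data, and one would like to recover them from the geometry of $(M,g)$. The purpose of this note is to give a simpler proof of the following theorem of Bahuaud \cite{Bahuaud}, which does so. The terms are defined in Section \ref{sec:background}.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a complete, connected, noncompact Riemannian manifold of dimension $n+1\geq2$. Let $K$ be an essential subset and $r=\dist_g(\cdot,K)$. Suppose that on $\overline{M\setminus K}$
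\begin{gather}
\sec<0, \tag{NSC}\label{NSC}\\
\sec=-1+O(e^{-r}), \tag{AH1}\label{AH1}\\
|\nabla\Rm|_g=O(e^{-\omega r})\quad\text{for some }\omega>1. \tag{AH2+}\label{AH2}
\end{gather}
Then $\Mbar=M\cup\Minf$ is a compact topological manifold with boundary, and Fermi coordinates give it a $C^{1,1}$ structure which is the same for every $K$ satisfying these hypotheses. The metric $\gbar=e^{-2r}g$ extends to a $C^{0,1}$ metric on $\Mbar$.
\end{theorem}

The proof in \cite{Bahuaud} starts with comparison estimates for the Riccati equation. These allow the H\"older compactification theorem of Bahuaud and Marsh \cite{BahuaudMarsh} to be applied. The Riccati equation is then differentiated in Fermi coordinates, and the resulting coupled system is compared with a model system whose asymptotics are worked out separately. Bahuaud and Gicquaud \cite{BahuaudGicquaud} extended this scheme to other decay rates. Hu, Qing and Shi \cite{HuQingShi} built on the Lipschitz estimate with harmonic coordinates and Ricci flow. Gicquaud \cite{Gicquaud} used elliptic theory and a different defining function to dispense with hypotheses on $\nabla\Rm$.

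We need none of these tools. In a frame that is parallel along the normal geodesics, $\gbar$ has the form $d\rho^2+B^TB$, where $\rho=e^{-r}$ and the matrix $B$ solves
\[ B''+2B'=QB. \]
The entries of $Q$ are curvature terms of size $e^{-\omega r}$, and a tangential derivative costs a factor $e^r$. As $\omega>1$, the $C^1$ norm of $Q$ is integrable in $r$, and Gr\"onwall's inequality \emph{in that norm} bounds $B$ in $C^1$. The limit of $B$ is invertible, since otherwise a Jacobi field of nondecreasing length would tend to zero. One further differential inequality, along geodesics, both identifies the boundary with $\Minf$ and compares two essential subsets. This takes the place of the theorem of \cite{BahuaudMarsh}.

The closest precedent for the first step is Pinoy's work on asymptotically complex hyperbolic manifolds \cite{Pinoy1,Pinoy2}. He applies Gr\"onwall's inequality to rescaled Jacobi fields in radially parallel frames, and the equation for $B$ is the real counterpart of his system. He obtains nondegeneracy from volume comparison, and $C^1$ convergence from a separate series of curvature computations; the two arguments just described replace these. Our last step, which reads off the regularity of a coordinate change from Christoffel symbols, is the device of Calabi and Hartman \cite{CalabiHartman}, used for the same purpose in \cite{Bahuaud}.

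Section \ref{sec:background} contains definitions and two elementary facts. In Section \ref{sec:metric} we extend $\gbar$ to the boundary for a fixed $K$. In Section \ref{sec:manifold} we remove the dependence on $K$ and prove Theorem \ref{thm:main}.

\section{The geodesic compactification}\label{sec:background}

Compactification by geodesic rays goes back to Eberlein and O'Neill \cite{EberleinONeill}. We use the version in \cite{BahuaudMarsh}, which allows $M$ to have topology. A \textit{ray} is a unit speed geodesic $\gamma:[0,\infty)\to M$ that eventually stays outside any given compact set. Rays $\gamma$ and $\sigma$ are \textit{asymptotic} if $d_g(\gamma(t),\sigma(t))$ is bounded, and $\Minf$ is the set of classes of asymptotic rays.

An \textit{essential subset} is a compact codimension zero submanifold $K$ with smooth boundary $Y$ such that $Y$ is convex (possibly not strictly) and the outward normal exponential map $E:Y\times[0,\infty)\to\overline{M\setminus K}$ is a diffeomorphism. Then $r(E(y,t))=t$, and outside $K$
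\[ g=dr^2+g_r,\qquad \nabla^2r=\tfrac12\,\partial_rg_r, \]
where $g_r$ is a family of metrics on $Y$. Coordinates $y^\alpha$ on $Y$ give \textit{Fermi coordinates} $(y,r)$, and \textit{compactified Fermi coordinates} $(y,\rho)$ with $\rho=e^{-r}$. Attaching a copy of $Y$ at $\rho=0$ turns $M$ into a smooth compact manifold with boundary, which we call $\Mbar_K$.

Greek indices other than $\rho$ run from $1$ to $n$, Latin indices run from $0$ to $n$, and a prime denotes $\partial_r$. We write $R(X,Z)=[\nabla_X,\nabla_Z]-\nabla_{[X,Z]}$ and $\Rm(X,Z,U,V)=g(R(X,Z)U,V)$. From now on the hypotheses of Theorem \ref{thm:main} are in force. Decreasing $\omega$ if necessary, we assume $1<\omega<2$.

The first fact we need is the standard monotonicity
\begin{equation}\label{eq:convex}
\partial_rg_r\geq0,\qquad\text{equivalently}\qquad\nabla^2r\geq0.
\end{equation}
Indeed, for $v\in\bR^n$ the field $J=v^\alpha\partial_\alpha$ is a Jacobi field along each normal geodesic. Convexity of $Y$ gives $(|J|^2)'\geq0$ at $r=0$, and \eqref{NSC} gives $(|J|^2)''=2|\nabla_{\partial_r}J|^2-2\Rm(J,\partial_r,\partial_r,J)\geq0$.

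The second was observed in \cite{Bahuaud}. Let $\cE=\Rm+\cK$, where $\cK_{ijkl}=g_{il}g_{jk}-g_{ik}g_{jl}$. A curvature tensor is bounded by a constant times its largest absolute sectional curvature, so $|\cE|\to0$ at infinity by \eqref{AH1}. Since $\nabla\cE=\nabla\Rm$, integrating \eqref{AH2} inward from infinity along normal geodesics gives
\begin{equation}\label{eq:curv}
|\cE|+|\nabla\cE|=O(e^{-\omega r}).
\end{equation}
In particular $|\Rm|$ is bounded.

\section{Lipschitz conformal compactification}\label{sec:metric}

Let $W\subset Y$ be a closed coordinate ball. Choose a smooth orthonormal frame $e_1,\dots,e_n$ of $TY$ over $W$, extend it by parallel transport along the normal geodesics, and put $e_0=\partial_r$. Define $n\times n$ matrices $B$ and $Q$ on $W\times[0,\infty)$ by
\[ \partial_\beta=e^r\sum_\alpha B_{\alpha\beta}\,e_\alpha,\qquad Q_{\alpha\beta}=-\cE(e_\beta,e_0,e_0,e_\alpha). \]
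Then
\begin{equation}\label{eq:gbar}
\gbar=d\rho^2+(B^TB)_{\alpha\beta}\,dy^\alpha dy^\beta.
\end{equation}
The Jacobi equation for the fields $\partial_\beta$ reads $(e^rB)''=(I+Q)e^rB$, that is,
\begin{equation}\label{eq:jacobi}
B''+2B'=QB.
\end{equation}

We regard $B(r)$ and $Q(r)$ as matrix-valued functions on $W$, and measure them in the norms
\[ \|X\|_0=\sup_W|X|,\qquad \|X\|_1=\|X\|_0+\sum_\mu\|\partial_\mu X\|_0, \]
where $|X|$ is the operator norm. Both satisfy $\|XZ\|\leq\|X\|\,\|Z\|$.

\begin{lemma}\label{lemma:gronwall}
Let $\|\cdot\|$ be either of these norms. If $\|Q\|=O(e^{-ar})$ with $0<a<2$, then $\|B\|=O(1)$ and $\|B'\|=O(e^{-ar})$.
\end{lemma}
\begin{proof}
By \eqref{eq:jacobi} we have $(e^{2r}B')'=e^{2r}QB$, so
\begin{equation}\label{eq:duhamel}
\|B'(r)\|\leq e^{-2r}\|B'(0)\|+\int_0^re^{-2(r-s)}\|Q(s)\|\,\|B(s)\|\,ds.
\end{equation}
Integrating once more,
\[ \|B(r)\|\leq\|B(0)\|+\|B'(0)\|+\int_0^r\|Q(s)\|\,\|B(s)\|\,ds. \]
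Since $\|Q\|$ is integrable, Gr\"onwall's inequality shows that $\|B\|$ is bounded. The estimate for $B'$ now follows from \eqref{eq:duhamel}.
\end{proof}

\begin{theorem}\label{thm:metric}
As a function of $(y,\rho)$, the matrix $B$ has a $C^1$ extension to $W\times[0,1]$, and this extension is everywhere invertible. Hence $\gbar$ extends to a Lipschitz metric on $\Mbar_K$, of class $C^1$ near the boundary.
\end{theorem}
\begin{proof}
By \eqref{eq:curv}, $\|Q\|_0=O(e^{-\omega r})$. Lemma \ref{lemma:gronwall} gives
\begin{equation}\label{eq:C0}
\|B\|_0=O(1),\qquad\|B'\|_0=O(e^{-\omega r}).
\end{equation}
In particular $|\partial_\mu|=O(e^r)$. Because the frame is radially parallel,
\[ \nabla_{\partial_r}\nabla_{\partial_\mu}e_i=R(\partial_r,\partial_\mu)e_i=O(e^r),\qquad\text{and so}\qquad|\nabla_{\partial_\mu}e_i|=O(e^r). \]
Now differentiate the definition of $Q$ by the Leibniz rule:
\[ |\partial_\mu Q_{\alpha\beta}|\leq|\nabla\cE|\,|\partial_\mu|+4\,|\cE|\max_i|\nabla_{\partial_\mu}e_i|=O(e^{(1-\omega)r}). \]
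Thus Lemma \ref{lemma:gronwall} applies again, with the norm $\|\cdot\|_1$ and $a=\omega-1$. It shows that $\|B'\|_1$ is integrable, so $B(r)$ converges in $C^1(W)$ to a limit $B_\infty$. Also $\partial_\rho B=-e^rB'=O(\rho^{\omega-1})$ by \eqref{eq:C0}. Hence $B$ and all its first derivatives extend continuously to $\rho=0$.

For $\rho>0$ the matrix $B$ is invertible because $E$ is a diffeomorphism. Suppose $B_\infty(y)v=0$. By \eqref{eq:C0} we have $B-B_\infty=O(e^{-\omega r})$, so along the normal geodesic from $y$
\[ |v^\alpha\partial_\alpha|_g=e^r|Bv|=O(e^{(1-\omega)r})\longrightarrow0. \]
The left side is nondecreasing by \eqref{eq:convex}, so $v=0$.

The claim about $\gbar$ follows near the boundary from \eqref{eq:gbar}, and in the interior from the fact that $r$ is Lipschitz.
\end{proof}

\begin{cor}\label{cor:hessian}
There is a constant $C_0$ such that for all $r\geq0$
\[ C_0^{-1}e^{2r}g_0\leq g_r\leq C_0e^{2r}g_0,\qquad\nabla^2r\geq(1-C_0e^{-r})\,g_r. \]
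\end{cor}
\begin{proof}
Cover $Y$ by finitely many balls $W$. Over each of them $g_r=e^{2r}B^TB$ and $\nabla^2r-g_r=\frac12e^{2r}(B^TB)'$. The matrices $B$ and $B^{-1}$ are bounded by Theorem \ref{thm:metric}, and $B'=O(e^{-r})$ by \eqref{eq:C0}.
\end{proof}

\section{Regularity of $\Mbar$}\label{sec:manifold}

For a metric $dr^2+e^{2r}g_0$, Clairaut's relation says that $e^r\sin\theta$ is constant along geodesics, where $\theta$ is the angle with $\partial_r$. The following approximate version is all that we need.

\begin{lemma}\label{lemma:clairaut}
Let $r_0>0$, and let $\gamma$ be a unit speed geodesic starting in $\{r\leq r_0\}$. At every later point of $\gamma$ where $r>r_0$,
\[ |\dot\gamma-\partial_r|_g\leq Ce^{r_0-r}, \]
with $C$ independent of $\gamma$.
\end{lemma}
\begin{proof}
Restart $\gamma$ at the last time before the given point at which $r=r_0$. Put $c=\dot r=g(\dot\gamma,\partial_r)$. Initially $c\geq0$, and $\dot c=\nabla^2r(\dot\gamma,\dot\gamma)\geq0$ by \eqref{eq:convex}, so $c\geq0$ throughout. Corollary \ref{cor:hessian} gives $\dot c\geq(1-C_0e^{-r})(1-c^2)$. Hence $p=e^{2r}(1-c^2)$ satisfies
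\[ \dot p=2c\,e^{2r}(1-c^2-\dot c)\leq2C_0e^{-r}\dot r\,p. \]
So $p\exp(2C_0e^{-r})$ is nonincreasing, and $p\leq e^{2C_0+2r_0}$. Finally, $|\dot\gamma-\partial_r|^2=2(1-c)\leq2(1-c^2)=2e^{-2r}p$.
\end{proof}

Since $\gbar$ is a continuous metric on the compact manifold $\Mbar_K$, and paths can be pushed off the boundary with arbitrarily small change in length, $\Mbar_K$ is the metric completion of $(M,\gbar)$. We next identify it with $\Mbar$. As in \cite{BahuaudMarsh}, this is done by following the projection of a ray to $Y$.

\begin{cor}\label{cor:rays}
Every ray converges to a point of $\partial\Mbar_K$, and this induces a bijection $\Minf\to\partial\Mbar_K$.
\end{cor}
\begin{proof}
Write a ray as $\gamma(t)=E(y(t),r(t))$ for large $t$. By Lemma \ref{lemma:clairaut},
\[ \dot r=1+O(e^{-r}),\qquad|\dot y|_{g_r}=O(e^{-r}). \]
As $r\to\infty$, eventually $\dot r\geq\frac12$. Then $e^{-r}$ is integrable in $t$, so $r(t)=t+O(1)$. By Corollary \ref{cor:hessian}, $|\dot y|_{g_0}=O(e^{-2t})$. Thus $y(t)$ has a limit $y_\infty$, and
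\[ d_g\bigl(\gamma(t),E(y_\infty,t)\bigr)\leq|r(t)-t|+C_0^{1/2}e^t\,d_{g_0}(y(t),y_\infty)=O(1). \]
So $\gamma$ converges to the boundary point $y_\infty$ and is asymptotic to the normal ray from $y_\infty$. In particular, rays with the same limit are asymptotic. Conversely, if a ray $\sigma$ satisfies $d_g(\gamma(t),\sigma(t))\leq D$, then $d_{\gbar}(\gamma(t),\sigma(t))\leq De^{D-r(t)}\to0$, so the two limits agree. Every boundary point is the limit of a normal ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:rays} identifies $\Mbar$ with the manifold $\Mbar_K$, on which $\gbar$ is a Lipschitz metric by Theorem \ref{thm:metric}. It remains to compare two choices of $K$.

Let $\Ktil$ be another essential subset satisfying the hypotheses, with distance function $\rtil$, and put
\[ f=r-\rtil,\qquad\gtil=e^{-2\rtil}g=e^{2f}\gbar. \]
Since $K$ and $\Ktil$ are compact, $f$ is bounded. So $\gbar$ and $\gtil$ are uniformly equivalent, and the identity of $M$ extends to a homeomorphism $\Mbar_K\to\Mbar_{\Ktil}$ of their completions. It takes the limit of each ray to the limit of the same ray, so it is the identity of $\Mbar$. Thus the two topologies agree.

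Choose $r_0>0$ with $\Ktil\subset\{r\leq r_0\}$. Each point of $\{r>r_0\}$ is reached by a normal geodesic from $\partial\Ktil$, whose velocity there is $\grad_g\rtil$. Lemma \ref{lemma:clairaut} therefore gives
\begin{equation}\label{eq:df}
|df|_{\gbar}=e^r\,|\partial_r-\grad_g\rtil|_g\leq Ce^{r_0}\qquad\text{on }\{r>r_0\}.
\end{equation}

In the interior both atlases give the smooth structure of $M$. Near a point of $\Minf$, let $x^i$ and $z^k$ be compactified Fermi coordinates for $K$ and $\Ktil$ respectively. We work on a small half-ball in the $x$ coordinates, relatively compact in both charts. The map $z(x)$ is continuous there and smooth off the boundary.

In both charts $\gtil$ is uniformly equivalent to the Euclidean metric, so $\partial z/\partial x$ is bounded. In both charts the coefficients of $\gtil$ also have bounded first derivatives. For $z$ this is Theorem \ref{thm:metric} applied to $\Ktil$. For $x$ it follows from $\gtil=e^{2f}\gbar$, Theorem \ref{thm:metric} and \eqref{eq:df}. Hence the Christoffel symbols $\Gamma$ and $\Gamtil$ of $\gtil$ in the charts $x$ and $z$ are bounded. Off the boundary they are related by
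\[ \frac{\partial^2z^k}{\partial x^i\partial x^j}=\Gamma^l_{ij}\,\frac{\partial z^k}{\partial x^l}-\Gamtil^k_{lm}\,\frac{\partial z^l}{\partial x^i}\frac{\partial z^m}{\partial x^j}, \]
so the second derivatives of $z(x)$ are bounded. A half-ball is convex, and therefore $z(x)$ is $C^{1,1}$ up to the boundary. Exchanging $K$ and $\Ktil$ gives the same for the inverse map. The two atlases thus define the same $C^{1,1}$ structure on $\Mbar$.
\end{proof}

\end{document}
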